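# Oriented Event Shapes for massive Quarks beyond leading Power and to all Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oriented event-shape distributions for massive quarks are known at $\mathcal O(\alpha_s)$. We determine their structure near the dijet endpoint to all orders in $\alpha_s$, with exact mass dependence. Through next-to-leading power, the angular distribution equals the unoriented one times a ratio of form factors, and for 2-jettiness we resum both powers. For the axial-vector current both powers vanish, and we factorize and resum the first non-zero term. The $\mathcal O(\alpha_s^2)$ logarithms of these terms are given in closed form for 2-jettiness and heavy jet mass. We also obtain the vector-current total angular cross section at $\mathcal O(\alpha_s^2)$ as an expansion around threshold.

## 1 Introduction

For massless quarks, the orientation of hadronic events in $e^+e^-$ annihilation has been computed to high orders [1, 2], and its dijet logarithms have been resummed [3]. For massive quarks, Bris, Gracia and Mateu obtained the distributions at $\mathcal O(\alpha_s)$ [4], building on the unoriented results of Ref. [5]. Numerical $\mathcal O(\alpha_s^2)$ programs for heavy-quark pairs exist [6], but we know of no analytic or resummed oriented result beyond Ref. [4]. Our goal is to provide such results.

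Let $\theta_T$ be the angle between the thrust axis $\hat n$ and the beam. For any event shape $e$ one has [1]

$$
\frac{{\rm d}\sigma}{{\rm d}\cos\theta_T\,{\rm d}e}=\frac38(1+\cos^2\theta_T)\frac{{\rm d}\sigma}{{\rm d}e}+(1-3\cos^2\theta_T)\frac{{\rm d}\sigma_{\rm ang}}{{\rm d}e}. \tag{1}
$$

We call $\Sigma^C$ and $\Sigma^C_{\rm ang}$ the cumulative unoriented and angular distributions for the current $C=V,A$, normalized to the massless Born cross section. They depend on the distance $\delta\propto e-e_{\min}$ to the endpoint. The quark is stable and has pole mass $m$, and only non-singlet diagrams are kept. With $Q$ the center-of-mass energy, we define

$$
\hat m=\frac mQ,\qquad \beta=\sqrt{1-4\hat m^2},\qquad b=\log\frac{1+\beta}{1-\beta},\qquad a=\frac{\alpha_s}{\pi},
$$

where $\alpha_s$ runs with $n_\ell$ massless flavors. The symbol $\mathcal O(\delta^k)$ allows for powers of $\log\delta$, and refers to any fixed order in $\alpha_s$ at fixed $0<\beta<1$.

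Our main result holds whenever small $\delta$ restricts the radiated energy to $\mathcal O(\delta Q)$. To all orders in $\alpha_s$,

$$
\Sigma^C_{\rm ang}(\delta)=r_C\,\Sigma^C(\delta)+\mathcal O(\delta^2),\qquad
r_V=\frac34\,\frac{\hat m^2|G_E|^2}{|G_M|^2+2\hat m^2|G_E|^2},\qquad r_A=0, \tag{2}
$$

with $G_{E,M}$ the Sachs form factors of the quark. In the differential distribution, Eq. (2) relates the Dirac delta, all plus distributions and all terms $\log^k\delta$ with $k\ge0$. The resummed distributions are given in Eqs. (18) and (19), and the total cross section in Eqs. (24) and (25).

We work in heavy-quark effective theory (HQET). Leading-power resummation with the cusp anomalous dimension is standard [7, 8]. The absence of spin effects at the next power is, for one photon, the Burnett–Kroll theorem [9], and Engel has used HQET to extend the QED soft theorem to all orders [10]. We apply these ideas to QCD cross sections resolved along the thrust axis, and we also use reparametrization invariance [11].

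## 2 Lowest order Result

Decompose the current into components $\lambda$ along and transverse to $\hat n$. The transverse and longitudinal cross sections multiply $\frac38(1+\cos^2\theta_T)$ and $\frac34\sin^2\theta_T$, so Eq. (1) gives $\sigma_{\rm ang}=\frac38\sigma_L$.

For a quark pair with momenta $\pm\vec p=\pm\frac12\beta Q\,\hat n$, the amplitude is $\xi^\dagger H^i\eta$, with Pauli spinors $\xi,\eta$ and

$$
H_V^i=G_M\,\sigma^i+(2\hat mG_E-G_M)\,\hat n^i\,\vec\sigma\cdot\hat n,\qquad H_A^i=\frac{2i}{Q}\,G_A\,(\vec p\times\vec\sigma)^i. \tag{3}
$$

Each component contributes $\frac\beta4{\rm tr}(H^{\lambda\dagger}H^\lambda)$ to the normalized cross section:

$$
T_V=\beta|G_M|^2,\qquad L_V=2\hat m^2\beta|G_E|^2,\qquad T_A=\beta^3|G_A|^2,\qquad L_A=0. \tag{4}
$$

At tree level all form factors equal one, and we recover $R_0^{\rm ang}=3\hat m^2\beta/4$ for the vector current [4].

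Our explicit results concern 2-jettiness $\tau_J$ and heavy jet mass $\rho$. In terms of the hemisphere 3-momentum $\vec P$ and the hemisphere masses $M_{1,2}$,

$$
\tau_J=1-\frac{2|\vec P|}{Q}\equiv1-\beta+\delta,\qquad \rho=\frac{\max(M_1^2,M_2^2)}{Q^2}\equiv\hat m^2+\beta\delta. \tag{5}
$$

Both restrict the radiated energy, as we now check. The modulus $|\vec P|$ decreases with each $M_i$. A hemisphere with two heavy quarks has $M_i\ge2m$, so that $1-\tau_J\le\beta^2$ and $\rho\ge4\hat m^2$. This is a finite distance from the endpoint. Otherwise each hemisphere contains one heavy quark $p_i$ and light partons of total momentum $K_i$, and

$$
M_i^2-m^2\ge2p_i\cdot K_i\ge 2m^2K_i^0/Q .
$$

Hence $K_i^0=\mathcal O(\delta Q)$. Event shapes that vanish for all collinear configurations, such as ordinary thrust, lack this property. For them Eq. (2) requires an additional veto on the radiated energy.

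## 3 Virtual radiation

Parity and charge conjugation preserve the form of Eq. (3) at any loop order, with $G_M=F_1+F_2$ and $G_E=F_1+F_2/(4\hat m^2)$. The infrared poles of $G_M$, $G_E$ and $G_A$ form a common factor. After it is removed in the $\overline{\rm MS}$ scheme, each of them satisfies [7]

$$
\frac{{\rm d}\log|G(\mu)|}{{\rm d}\log\mu}={\rm Re}\,\Gamma_{\rm cusp}=C_F(\gamma_0a+\gamma_1a^2+\dots),\qquad \gamma_0=b\coth b-1. \tag{6}
$$

With $\chi=b-i\pi$ and $\kappa=C_A(67/18-\zeta_2)-5n_\ell/9$, the two-loop coefficient is

$$
\begin{aligned}
\gamma_1={}&\frac\kappa2\gamma_0+\frac{C_A}{2}{\rm Re}\Big\{1+\zeta_2+\chi^2\\
&+\coth\chi\Big[{\rm Li}_2(e^{-2\chi})-2\chi\log(1-e^{-2\chi})-\zeta_2(1+\chi)-\chi^2-\tfrac13\chi^3\Big]\\
&+\coth^2\!\chi\Big[{\rm Li}_3(e^{-2\chi})+\chi{\rm Li}_2(e^{-2\chi})-\zeta_3+\zeta_2\chi+\tfrac13\chi^3\Big]\Big\}.
\end{aligned}
$$

The ratio $r_V$ is therefore finite and independent of $\mu$. The known form factors [12] determine it through three loops. At one loop, $F_2=C_Fa\,\hat m^2(i\pi-b)/\beta$, and the expressions collected in Refs. [4, 5] give $|G_E(\mu=Q)|^2=1+C_Fa\,h$ with

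$$
h=-2\gamma_0\log\hat m+\beta b-2+\coth b\Big[\pi^2-\tfrac12b^2-2{\rm Li}_2(1-e^{-b})\Big]. \tag{7}
$$

## 4 Real radiation

### 4.1 Expansion of the amplitude

Consider a final state with thrust axis $\hat n$ and any number of soft partons. We choose the HQET velocities

$$
v_{1,2}=\frac{Q}{2m}(1,\pm\beta\hat n).
$$

All residual momenta are then $\mathcal O(\delta Q)$. Moreover, $m(v_1+v_2)$ is exactly the momentum of the current, so the total residual momentum vanishes.

At leading power, the current matches onto $\bar h_1H^\lambda h_2$ in two-component notation, and soft gluons do not couple to the heavy spins. There are three types of $1/m$ corrections:

1. The kinetic operator of either quark. It is spin independent, and its coefficient is exactly one [11].
2. The chromomagnetic operator of either quark.
3. Local currents with one covariant derivative.

In the third class, total derivatives vanish, so $D^\mu$ can be moved from one field to the other. The equations of motion remove $v_2\cdot D$ acting on $h_2$ and $v_1\cdot D$ acting on $\bar h_1$. Since $v_1$ and $v_2$ span the time direction and $\hat n$, only the derivative $D_\perp$ transverse to $\hat n$ survives.

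At any loop order the amplitude thus takes the form

$$
\mathcal M^\lambda=\xi^\dagger\Big[(S+S')H^\lambda+B_1^{jk}\sigma^{jk}H^\lambda+B_2^{jk}H^\lambda\sigma^{jk}+T^jH^{\lambda j}\Big]\eta+\mathcal O(\delta^2S). \tag{8}
$$

Here $\sigma^{jk}=[\sigma^j,\sigma^k]/2i$, and the $H^{\lambda j}$ are the matching coefficients of the $D_\perp$ currents. The factor $S$ is the leading soft matrix element. The correction $S'$ collects kinetic insertions and state normalizations, $B_{1,2}$ come from chromomagnetic insertions, and $T^j$ comes from $D_\perp^j$. These corrections are all $\mathcal O(\delta S)$. None of $S,S',B_i,T$ depends on $\lambda$, on the current or on the heavy spins.

### 4.2 The angular distribution through next-to-leading power

Let $\langle\,\cdot\,\rangle$ denote the sum over soft partons and colors, integrated over the exact phase space at fixed $\hat n$ with the exact cut on the event shape. We normalize it so that $\langle|S|^2\rangle=1$ at tree level.

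Square Eq. (8) and sum over heavy spins. Through $\mathcal O(\delta)$, the only terms not proportional to ${\rm tr}(H^{\lambda\dagger}H^\lambda)$ multiply $\langle S^*T^j\rangle$ or $\langle S^*B_i^{jk}\rangle$. The measure is invariant under rotations about $\hat n$ and under reflections in planes containing $\hat n$, and so is QCD. This group leaves no transverse vector invariant, and no antisymmetric rank-two spatial tensor. Therefore

$$
\langle S^*T^j\rangle=\langle S^*B_i^{jk}\rangle=0. \tag{9}
$$

The argument holds in $d$ dimensions. It does not use time reversal, so absorptive phases cannot spoil it. We are left with

$$
\Sigma_\lambda=\frac\beta4{\rm tr}(H^{\lambda\dagger}H^\lambda)\,\mathcal S(\delta,\mu)+\mathcal O(\delta^2),\qquad \mathcal S=\big\langle|S|^2+2\,{\rm Re}\,S^*S'\big\rangle. \tag{10}
$$

The same $\mathcal S$ appears for every $\lambda$ and for both currents. Inserting Eq. (4) gives Eq. (2).

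The function $\mathcal S$ contains no non-trivial matching coefficient, and $\Sigma_\lambda$ does not depend on $\mu$. Equation (6) then implies, at both leading and next-to-leading power,

$$
\frac{{\rm d}\mathcal S}{{\rm d}\log\mu}=-2\,{\rm Re}\,\Gamma_{\rm cusp}\,\mathcal S. \tag{11}
$$

### 4.3 Axial-vector current

For the longitudinal axial-vector current, $H^L=0$. Only the last term in the bracket of Eq. (8) remains, so the first non-zero contribution is the square of a single operator.

Its coefficient can be read off from a two-quark state with transverse residual momenta $\pm\vec k_\perp$. For this state the HQET loops are scaleless, and we normalize $T^j=k_\perp^j$. Replacing $\vec p\to\vec p+\vec k_\perp$ in Eq. (3) yields

$$
H^{Lj}=\frac{2i}{Q}\,G_A\,(\vec\sigma\times\hat n)^j
$$

at every loop order, including the infrared poles. This agrees with the general constraint of Ref. [11] on $1/m$ currents. The spin trace gives

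$$
\Sigma^A_{\rm ang}=\frac{3\beta}{4}\,|G_A(\mu)|^2\,\delta^2S_\perp+\mathcal O(\delta^3),\qquad \delta^2S_\perp=\frac{\langle T^jT^{j*}\rangle}{Q^2}, \tag{12}
$$

and $S_\perp$ also obeys Eq. (11). Equation (12) is the massive counterpart of the formula of Hagiwara and Kirilin [3]. Unlike theirs, it needs no new hard function or anomalous dimension.

### 4.4 Scales in the soft functions

To resum logarithms with Eq. (11), we must show that $\delta Q$ is the only scale in the soft functions. At leading power the cuts in Eq. (5) are homogeneous in the soft momenta, so this holds for $S_\perp$ and for the first term of $\mathcal S$. The second term requires care, because the hemisphere boundary recoils.

The unoriented distribution refers to no axis. We may therefore compute $\mathcal S$ with the velocities along $\hat n_0\propto\vec p_1-\vec p_2$, and the derivation of Eq. (10) is unchanged.

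First assign the soft partons to provisional hemispheres according to the sign of $\vec k\cdot\hat n_0$. The quark momenta, their phase-space factor and the hemisphere masses are then smooth functions of $K_{1,2}$. The 2-jettiness cut expands as

$$
\Big(1-t_2\frac{\partial}{\partial\delta}\Big)\theta(\delta-t_1)+\dots,
$$

where $t_n$ is homogeneous of degree $n$ in $K_{1,2}/Q$. For $\rho$ there is one such factor per hemisphere. Every term is an infrared-safe integral with a single scale, so

$$
\mathcal S=S_0+\delta\,S_1+\mathcal O(\delta^2), \tag{13}
$$

with $S_{0,1}$ depending only on $\alpha_s(\mu)$, $\log(\delta Q/\mu)$ and $\beta$.

Now restore the true hemispheres. The axes $\hat n$ and $\hat n_0$ differ by $\mathcal O(\delta)$. Only partons in a wedge of that angular width around the boundary are reassigned, and we call their energy $E_w$. The true hemisphere maximizes $|\vec P|$ over all subsets of particles. The provisional momentum $\vec P_0$ therefore satisfies

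$$
0\le|\vec P|-|\vec P_0|\le(\vec P-\vec P_0)\cdot\hat n=\mathcal O(\delta E_w).
$$

The energy flow is regular at $90^\circ$, so $E_w$ averages to $\mathcal O(\delta^2Q)$. The mean shift of $\tau_J$ is then $\mathcal O(\delta^3)$. Since ${\rm d}\Sigma/{\rm d}\delta=\mathcal O(1/\delta)$, the shift of $\Sigma$ is $\mathcal O(\delta^2)$. Hence Eq. (13) holds for 2-jettiness to all orders.

Heavy jet mass, in contrast, can jump by $\mathcal O(\delta)$ when a parton is reassigned. This leaves $S_0$ and Eq. (2) intact, but adds a term of order $\delta$ that we compute in Sec. 5.3.

## 5 Event-shape distributions

### 5.1 One-loop soft functions

We use the variables of Ref. [4], in which the gluon energy is $yQ/2$ and $2p_1\cdot k=zyQ^2$. By symmetry we take $z_-\le z\le1/2$, with $z_-=(1-\beta)/2$, and double the result.

In this region $\rho=\hat m^2+zy$ and $\tau_J=1-\sqrt{(1-zy)^2-4\hat m^2}$. The cut is $zy<u$, where

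$$
u=\beta\delta\ \ \text{for }\rho,\qquad u=\beta\delta-2\hat m^2\delta^2+\mathcal O(\delta^3)\ \ \text{for }\tau_J .
$$

The unoriented matrix elements of Ref. [5], divided by their Born values, give for both currents

$$
{\rm d}\mathcal S=\frac{C_Fa}{\beta}\frac{{\rm d}y}{y}\,{\rm d}z\Big[W(z)-\frac{y}{z(1-z)}+\mathcal O(y^2)\Big],\qquad W=\frac{z(1-z)-\hat m^2}{z^2(1-z)^2}. \tag{14}
$$

Expanding the angular matrix element $A_q^V$ of Ref. [4] gives the same two terms, which confirms Eq. (2) at this order. Together they vanish on the phase-space boundary, so extending the $z$ range down to $z_-$ costs only $\mathcal O(\delta^2)$.

The required integrals are

$$
\int_{z_-}^{1/2}\!{\rm d}z\,W=\beta\gamma_0,\qquad \int_{z_-}^{1/2}\!\frac{{\rm d}z}{z^2}=\frac{2\beta}{1-\beta},\qquad \int_{z_-}^{1/2}\!\frac{{\rm d}z}{z^2(1-z)}=b+\frac{2\beta}{1-\beta}.
$$

We regulate the first term of Eq. (14) with $(\mu^2e^{\gamma_E}/k_\perp^2)^\varepsilon/\Gamma(1-\varepsilon)$, where $k_\perp^2=y^2Q^2[z(1-z)-\hat m^2]/\beta^2$. After subtracting the pole,

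$$
\mathcal S=1+C_Fa\Big[2\gamma_0\log\frac{\delta Q}{\mu}+c_0+c_1\delta\Big],\qquad
c_1^\rho=-2b-\frac{4\beta}{1-\beta},\qquad c_1^{\tau}=c_1^\rho-\frac{4\hat m^2\gamma_0}{\beta}. \tag{15}
$$

The constant is $c_0=\beta^{-1}\int_{z_-}^{1/2}{\rm d}z\,W\log\{[z(1-z)-\hat m^2]/z^2\}$. Substituting $z=1/(1+e^x)$ turns it into

$$
\begin{aligned}
c_0&=\int_0^b\!{\rm d}x\,\frac{\cosh b-\cosh x}{\sinh b}\Big[x+\log\frac{(1-e^{x-b})(1-e^{-x-b})}{(1+e^{-b})^2}\Big]\\
&=\coth b\Big[\tfrac12b^2+b+{\rm Li}_2(e^{-2b})-\zeta_2\Big]+1+\beta-2b-2\log(1-e^{-2b})-2\gamma_0\log(1+e^{-b}).
\end{aligned} \tag{16}
$$

For 2-jettiness, $R_0^{\rm ang}(h+c_0)$ and $2R_0^{\rm ang}\gamma_0$ reproduce the delta and plus coefficients of Ref. [4].

For $S_\perp$, the antiquark lies along the thrust axis in our region. Taking $D_\perp$ to act on its field, the one-gluon matrix element is, up to a phase and the color matrix,

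$$
T^j=g\Big[k_\perp^j\frac{v_2\cdot\epsilon}{v_2\cdot k}-\epsilon_\perp^j\Big],\qquad
\sum_{\rm pol}\frac{|T|^2}{g^2}=2-\frac{k_\perp^2}{(v_2\cdot k)^2}=2-\frac{4\hat m^2z^2W}{\beta^2}.
$$

This equals $2A_q^A(\hat m,0,1-z)$ of Ref. [4], a check on Eq. (12). The gluon phase space, including color and the factor $1/Q^2$, is $C_Fa\,y\,{\rm d}y\,{\rm d}z/(4\beta)$. For both event shapes we find

$$
S_\perp=\frac{C_Fa\,\beta}{2}\,J,\qquad J=\frac{2\beta}{1-\beta}-\frac{2\hat m^2\gamma_0}{\beta}. \tag{17}
$$

### 5.2 Resummation

We evaluate the form factors at $\mu=Q$ and the soft functions at $\mu=\delta Q$, and connect the two scales with Eq. (11). Writing $a_s=a(\delta Q)$, the 2-jettiness distributions are

$$
\Sigma^V_{\rm ang}=R_0^{\rm ang}\,|G_E(Q)|^2\,U\,\Big\{1+C_Fa_sc_0+\mathcal O(a_s^2)+\delta\big[C_Fa_sc_1+\mathcal O(a_s^2)\big]\Big\}+\mathcal O(\delta^2), \tag{18}
$$

$$
\Sigma^A_{\rm ang}=\frac38\,\beta^2\delta^2\,|G_A(Q)|^2\,U\,\big[C_Fa_sJ+\mathcal O(a_s^2)\big]+\mathcal O(\delta^3). \tag{19}
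$$

The omitted $\mathcal O(a_s^2)$ terms contain no logarithms of $\delta$. The evolution factor is

$$
U=\exp\Big[2\int_Q^{\delta Q}\frac{{\rm d}\mu}{\mu}\,{\rm Re}\,\Gamma_{\rm cusp}\Big],
$$

which at leading-logarithmic order is $[a(Q)/a_s]^{4C_F\gamma_0/\beta_0}$, with $\beta_0=11-2n_\ell/3$.

Let $L=\log\delta$. With two-loop running, these formulas fix all terms $\alpha_s^nL^n$ and $\alpha_s^{n+1}L^n$ at leading power. They also fix all terms $\delta\,\alpha_s^{n+1}L^n$ for the vector current and $\delta^2\alpha_s^{n+1}L^n$ for the axial-vector current. Equation (19) and the leading-power part of Eq. (18) hold for heavy jet mass as well.

Expanding in $a=a(Q)$, with $g_0=2C_F\gamma_0-\beta_0/2$, the logarithms at $\mathcal O(\alpha_s^2)$ are

$$
\Sigma^V_{\rm ang}\Big|_{a^2}=C_FR_0^{\rm ang}\Big[g_0\gamma_0L^2+(2\gamma_1+2C_F\gamma_0h+g_0c_0)L+(g_0c_1+c_w)\,\delta L\Big], \tag{20}
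$$

$$
\Sigma^A_{\rm ang}\Big|_{a^2}=\frac38\,C_F\,g_0\,\beta^2J\,\delta^2L. \tag{21}
$$

The coefficient $c_w$ comes from the wedge of Sec. 4.4 and vanishes for 2-jettiness.

### 5.3 The boundary term for heavy jet mass

For a single gluon the provisional and true hemispheres coincide. At $\mathcal O(\alpha_s^2)$ their difference is thus a finite integral over two soft partons, of order $\delta$. The difference of the two cuts vanishes with the energy of either parton, so only the collinear singularity can produce a logarithm. Collinear splittings at a jet boundary were studied in another context in Ref. [13].

Let the partons have energies $\omega_1=xyQ/2$ and $\omega_2=(1-x)yQ/2$. Denote their relative angle by $\vartheta\ll1$ and their elevations above the provisional boundary by $\psi_{1,2}$. The quark momenta are $\pm p\,\hat n_0-(\vec k_1+\vec k_2)/2$, with $p\simeq\beta Q/2$. A hemisphere assignment $s_j=\pm1$ then gives

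$$
|\vec P|=p+\frac12\sum_js_j\omega_j\psi_j+\frac1{8p}\Big(\sum_js_j\omega_j\Big)^2+\dots
$$

The provisional hemispheres separate the partons whenever $\psi_1\psi_2<0$. Maximizing $|\vec P|$ separates them only if, in addition, $|\psi_1|>\omega_2/2p$ and $|\psi_2|>\omega_1/2p$.

For $\vartheta\gg\delta$, the pair therefore changes from separated to merged over an interval $\Delta\psi=(\omega_1+\omega_2)/2p=y/(2\beta)$ of its overall direction. In that interval $\rho-\hat m^2$ rises from $x_>y/2$ to $y/2$, where $x_>=\max(x,1-x)$.

By Eq. (14), the parent gluon has density $2\beta^2C_Fa\,{\rm d}\psi\,{\rm d}y/y$ at $90^\circ$. It splits with probability $\frac a2P(x)\,{\rm d}x\,{\rm d}\vartheta^2/\vartheta^2$, where

$$
P(x)=C_A\Big[\frac{x}{1-x}+\frac{1-x}{x}+x(1-x)\Big]+\frac{n_\ell}{2}\big[x^2+(1-x)^2\big].
$$

The range $\delta\ll\vartheta\ll1$ gives $\int{\rm d}\vartheta^2/\vartheta^2=-2L$. The change in $\mathcal S$ is

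$$
-\beta C_Fa^2L\int_0^1\!{\rm d}x\,P(x)\!\int\!{\rm d}y\,\big[\theta(2\beta\delta-y)-\theta(2\beta\delta-x_>y)\big]=C_Fa^2c_w\,\delta L,
$$

$$
c_w=2\beta^2\!\int_0^1\!{\rm d}x\,P(x)\frac{1-x_>}{x_>}=2\beta^2\Big[C_A\Big(\frac{49}{12}-4\log2\Big)+n_\ell\Big(\log2-\frac7{12}\Big)\Big]. \tag{22}
$$

This completes Eq. (20) for heavy jet mass. By Eq. (10), the same term appears in the unoriented distribution.

## 6 Total angular cross section

For the vector current, write

$$
R^V_{\rm ang}=r_VR^V+\Delta, \tag{23}
$$

with $R^V$ the unoriented total cross section. By Eq. (4), two-particle states drop out of $\Delta$ at every order. We now bound $\Delta$ near threshold using the power counting of potential NRQCD [14], with $\alpha_s/\beta$ of order one.

Real light partons have energies of at most $\mathcal O(m\beta^2)$. The pair is created as a color singlet, so radiation starts with a chromoelectric dipole vertex. Radiative states thus contribute $\mathcal O(\alpha_s\beta^3)$ to $R^V$.

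At leading order in $\beta$ the current is $\sigma^i$ and the dynamics is spin independent. The spin-summed hadronic tensor of each radiative state is then proportional to $\delta^{ij}$. The only spin-dependent correction of relative order $\beta$ is one chromomagnetic dipole vertex. Its interference with the leading amplitude is proportional to ${\rm tr}(\sigma^i\sigma^k\sigma^j)$, which is antisymmetric in $i,j$. It contributes neither to $\sigma_L$ nor to $\sigma$. All other spin-dependent terms start at relative order $\beta^2$.

Radiative states therefore satisfy $\sigma_L/\sigma=1/3+\mathcal O(\beta^2)$, and the same holds for the two-particle ratio $8r_V/3$. It follows that $\Delta=\mathcal O(\alpha_s\beta^5)$, or order by order and up to logarithms,

$$
R^V_{\rm ang}\Big|_{\alpha_s^n}=\big[r_VR^V\big]_{\alpha_s^n}+\mathcal O(\beta^{6-n}). \tag{24}
$$

The series at order $\alpha_s^n$ starts at $\beta^{1-n}$, so Eq. (24) gives its first five terms. At $\mathcal O(\alpha_s^2)$ these are the terms from $\beta^{-1}$ to $\beta^3$, and both factors are known [12, 15].

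To make the first terms explicit, write $2\hat mG_E/G_M=1-\beta^2D/2+\dots$, so that $r_V=\frac18[1-\frac23\beta^2\,{\rm Re}\,D+\dots]$. The function $D$ measures the $D$-wave amplitude relative to the $S$-wave one [16]. At leading order it depends only on $\nu=C_F\alpha_s/(2\beta)$ and has two sources.

The first is the $D$-wave part of the current. Dressed with Coulomb exchanges, it gives $(1-i\nu)(2-i\nu)/2$ [17].

The second is one insertion of the tensor potential, which is not included in Ref. [17]. It is proportional to $\nu\,e^{i(\phi_2-\phi_0)}\int_0^\infty{\rm d}r\,u_0u_2/r^3$. Here $u_0\to e^{i\theta_0}$ is the outgoing and $u_2\to\sin\theta_2$ the regular Coulomb wave at unit momentum, with $\theta_l=r+\nu\log2r-l\pi/2+\phi_l$. They satisfy

$$
u_l''=\Big[A+\frac{l(l+1)}{r^2}\Big]u_l,\qquad A=-1-\frac{2\nu}{r}.
$$

With $w=u_0u_2'-u_0'u_2$, these equations imply

$$
\frac{12u_0u_2}{r^3}=\frac{\rm d}{{\rm d}r}\Big[\frac{3u_0u_2}{r^2}+\frac{3w}{r}-\frac{\nu w}{3}-u_0'u_2'+Au_0u_2\Big].
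$$

The bracket vanishes at the origin and tends to $(i+\nu/3)e^{i(\phi_0-\phi_2)}$ at infinity. The tensor term is thus proportional to $\nu(i+\nu/3)$. Its normalization is $1/2$, because the one-loop $F_2$ requires $D=1-i\nu+\mathcal O(\nu^2)$.

Altogether $D=1-i\nu-\nu^2/3$, and

$$
R^V_{\rm ang}=\frac{R^V}{8}\Big[1-\frac23\beta^2+\frac{C_F^2\alpha_s^2}{18}+\dots\Big]. \tag{25}
$$

The omitted terms are of third order in $\beta\sim\alpha_s$. With the known $R^V$ [15], this is the next-to-next-to-leading order threshold prediction, valid to all orders in $\alpha_s/\beta$. Using the Sommerfeld expansion $R^V=\frac32\beta(1+\pi\nu+\pi^2\nu^2/3+\dots)$, the coefficients of $a^2$ are related by

$$
R_2^{{\rm ang},V}=\frac18R_2^V-\frac{C_F^2\pi^2(\pi^2-1)}{96}\,\beta+\mathcal O(\beta^2).
$$

## 7 Conclusions

We have extended the $\mathcal O(\alpha_s)$ oriented distributions of Ref. [4] to all orders near the dijet endpoint. Through next-to-leading power, the orientation of the event is fixed by the quark form factors alone. The cusp anomalous dimension resums the vector-current 2-jettiness distribution at both powers, and also the first non-zero term of the axial-vector distribution. Heavy jet mass has an additional power-suppressed logarithm from the hemisphere boundary, which we computed at $\mathcal O(\alpha_s^2)$ but did not resum.

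The endpoint expansion requires $\delta\ll\hat m^2$, $\delta\ll\beta$ and $\delta Q\gg\Lambda_{\rm QCD}$, and it does not resum logarithms of $\hat m$. We have not computed the non-logarithmic two-loop soft constants, the $\mathcal O(\alpha_s^2)$ distributions away from the endpoint, or $\Delta$ away from threshold. The last of these needs only three- and four-parton matrix elements, and by Eq. (2) a lower cut $\delta$ on its integration introduces an error of only $\mathcal O(\delta^2)$.

## References

1. V. Mateu, G. Rodrigo, arXiv:1307.3513.
2. T. Gehrmann, E. W. N. Glover, A. Huss, J. Niehues, H. Zhang, Phys. Lett. B 775 (2017) 185.
3. K. Hagiwara, G. Kirilin, arXiv:1006.5330.
4. A. Bris, N. G. Gracia, V. Mateu, arXiv:2211.13136 and arXiv:2211.10239.
5. C. Lepenik, V. Mateu, arXiv:1912.08211.
6. J. Gao, H. X. Zhu, Phys. Rev. Lett. 113 (2014) 262001; L. Chen, O. Dekkers, D. Heisler, W. Bernreuther, Z.-G. Si, JHEP 12 (2016) 098.
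7. G. P. Korchemsky, A. V. Radyushkin, Nucl. Phys. B 283 (1987) 342; N. Kidonakis, Phys. Rev. Lett. 102 (2009) 232003; T. Becher, M. Neubert, arXiv:0904.1021.
8. A. von Manteuffel, R. M. Schabinger, H. X. Zhu, arXiv:1408.5134; Z. L. Liu, P. F. Monni, arXiv:2411.13466.
9. F. E. Low, Phys. Rev. 110 (1958) 974; T. H. Burnett, N. M. Kroll, Phys. Rev. Lett. 20 (1968) 86.
10. T. Engel, arXiv:2304.11689 and arXiv:2311.17612.
11. M. Luke, A. V. Manohar, Phys. Lett. B 286 (1992) 348; M. Neubert, hep-ph/9302269.
12. W. Bernreuther et al., hep-ph/0406046; M. Fael, F. Lange, K. Schönwald, M. Steinhauser, arXiv:2202.05276.
13. D. Neill, arXiv:1508.07568.
14. N. Brambilla, A. Pineda, J. Soto, A. Vairo, hep-ph/9907240.
15. K. G. Chetyrkin, J. H. Kühn, M. Steinhauser, hep-ph/9606230; A. Czarnecki, K. Melnikov, hep-ph/9712222; A. H. Hoang, T. Teubner, Phys. Rev. D 58 (1998) 114023; K. Melnikov, A. Yelkhovsky, Nucl. Phys. B 528 (1998) 59.
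16. S. J. Brodsky, A. H. Hoang, J. H. Kühn, T. Teubner, hep-ph/9508274.
17. V. F. Dmitriev, A. I. Milstein, arXiv:1303.0653.
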